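\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The $\varkappa$-invariants of two L-space knots, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Kegel, and McCoy disproved a conjecture of Watson by computing the
$\varkappa$-invariants of two strongly invertible L-space knots. We prove
their theorem without a computer. Removing two full twists on three strands
turns each integral branching set into a two-strand torus link, and each
twist contributes one diagonal of $\varkappa$. The same argument gives a
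closed formula for a two-parameter family of counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$. A class $\Phi\in\sym(S^3,K)$ is a
\emph{strong inversion} if it contains an involution that preserves the
orientation of $S^3$ and reverses that of $K$. From the Khovanov
homology\footnote{Khovanov homology is reduced and taken over $\Z_2$
throughout. It is then independent of the base point.} of the branching sets
of the surgeries on $K$, Watson \cite{Wa} built a finite-dimensional vector
space $\varkappa(K,\Phi)$ with a homological grading $h$ and a diagonal
grading $\delta=q-2h$. He proposed that it recognizes L-space knots.

\begin{con}[{\cite[Conjecture~30]{Wa}}]\label{con:watson}
Let $\Phi$ be a strong inversion on a non-trivial knot $K$. Then
$\varkappa(K,\Phi)$ lies in one $\delta$-grading precisely when $K$ is an
L-space knot.
\end{con}

Baker, Kegel, and McCoy found two counterexamples $K_1$ and $K_2$. The purpose
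of this article is to give a direct proof of their main result.

\begin{thm}[{\cite[Theorem~1.2]{BKM}}]\label{thm:main}
Each of $K_1$ and $K_2$ is an L-space knot with exactly one strong inversion,
and its $\varkappa$-invariant occupies two $\delta$-gradings. The dimensions
are as follows.\footnote{We use the sign conventions of \cite{Wa} and
\cite{KT}. The tables in \cite{BKM} have the opposite signs of $h$ and
$\delta$, which amounts to mirroring all branching sets. We list $-h$ and
$-\delta$ so that the entries agree.}
\[
\varkappa(K_1):\quad
\begin{array}{c|cccccccccc}
-h&-9&-8&-7&-6&-5&-4&-3&-2&-1&0\\ \hline
-\delta=17&1&2&3&4&4&4&3&2&1&\\
-\delta=15& & & & &1& &1&1& &1
\end{array}
\]
\[
\varkappa(K_2):\quad
\begin{array}{c|ccccccccccc}
-h&-6&-5&-4&-3&-2&-1&0&1&2&3&4\\ \hline
-\delta=17&1&2&3&4&4&4&3&2&1& &\\
-\delta=15& & & & &1&1&1&2&1&1&1
\end{array}
\]
\end{thm}

The two knots belong to a family studied by Baker and Kegel \cite{BK}. Put
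$X=\sigma_2\sigma_1\sigma_3\sigma_2$ and $J=\sigma_2\sigma_1^2\sigma_2$. For
$a\geq1$ and $1\leq b\leq 2a$, let $K(a,b)$ be the closure of the $4$-braid
\[
X^{2a+1}\,\sigma_1^{4a-2b-1}\,J .
\]
Then $K_1=K(1,1)$ and $K_2=K(1,2)$.\footnote{The word for $K_1$ in \cite{BKM}
is $X^3\sigma_1\sigma_2\sigma_3^2\sigma_2$. Conjugate it by the half twist
and use $X\sigma_3=\sigma_1X$, $X\sigma_1=\sigma_3X$, and
$J\sigma_1=\sigma_1J$.}
It takes no more work to treat the whole family. We record a bigraded vector
space $W$ by $P(W)=\sum\dim W^{h,\delta}\,t^hd^\delta$, and we set
\begin{gather*}
V=(1+t^2)(1+t^3),\qquad [b]=1+t+\dots+t^{b-1},\qquad p_a=(1+t^2)[a]+t,\\
r=16a-4b+6,\qquad
\eta=\begin{cases}(td)^4&\text{if $b$ is odd,}\\
1&\text{if $b$ is even.}\end{cases}
\end{gather*}

\begin{thm}\label{thm:family}
The knot $K=K(a,b)$ is an L-space knot with exactly one strong inversion, and
\begin{equation}\label{eq:kappa}
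P(\varkappa(K))=\eta\,d^{-r-1}\,V\cdot
\Bigl(t^{-4}[b]+d^{-2}\,t^{b-a-3}(1+t)\,p_a\Bigr).
\end{equation}
\end{thm}

Theorem~\ref{thm:main} is a special case. Indeed, with
\[
Z=V(1+t)p_1=1+2t+3t^2+4t^3+4t^4+4t^5+3t^6+2t^7+t^8,
\]
the formula gives $d^{-15}V+d^{-17}tZ$ for $K_1$ and
$d^{-15}t^{-4}(1+t)V+d^{-17}t^{-2}Z$ for $K_2$.

The proof of \eqref{eq:kappa} applies one lemma twice. The lemma says that,
under a condition on $\delta$-gradings, inserting a full twist on three
strands shifts Khovanov homology and adds a multiple of $V$. The branching
sets of $K$ come from two-strand torus links by inserting one positive and one
negative full twist. These add their copies of $V$ on different diagonals, and
the torus link does not survive to $\varkappa$.

In \cite{BKM} the tables are read off from machine computations of Khovanov
homology, and SnapPy shows that the inversion is unique. The closest later
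work is by Kegel and Teragaito \cite{KT}. They prove that $\varkappa(K(a,2a))$
has width at least two by following individual groups through skein sequences,
with input from KnotJob and SnapPy. Formula \eqref{eq:kappa} confirms their
experimental observation that the width is exactly two. Both papers also show
that no surgery on their knots is the double branched cover of a thin link. We
do not reprove that separate theorem.

The complex $Q$ in Section~\ref{sec:Kh} is, up to conventions, Hogancamp's
$Q_3$ \cite{Ho}, which is one period of the three-strand projector of Cooper
and Krushkal \cite{CK}. We prove what we need about it. Related calculations
for closed $3$-braids appear in \cite{Sc}, and the role of $V$ in $\varkappa$
was observed in \cite{Wa,KWZ}. The only fact about $K(a,b)$ that we quote is
the Seifert fibered L-space surgery which Baker and Kegel found by hand
\cite{BK}.

\section{Khovanov homology and the $\varkappa$-invariant}\label{sec:Kh}

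The quotient of the exterior of $K$ by a strong inversion is a tangle $T$. Its
filling $T(\infty)$ is the unknot, and its integral fillings $T(n)$ are double
branched covered by the surgeries $K(n)$. In particular $\det T(n)=|n|$. Orient
the links $T(n)$ so that the two twisting strands are parallel. Then $T(n)$ is
$T(n-1)$ with one more positive crossing, and the skein triangle contains a map
\[
f_n\colon Kh(T(n))\to Kh(T(n-1)).
\]
The third term of this triangle is one-dimensional. The map $f_n$ preserves $h$
and lowers $\delta$ by one. As in \cite{BKM} we normalize at $n=0$, that is, we
lower the $\delta$-grading of $Kh(T(n))$ by $n$. Then $\varkappa$ is the inverse
limit of the $f_n$ modulo the sequences that vanish for $n\ll0$.

\subsection{Weights of tangles}
We use Bar-Natan's complexes $\cx{w}$ of dotted cobordisms over $\Z_2$, together
with delooping and Gaussian elimination \cite{BN1,BN2}. The letters $t$ and $d$
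also denote shifts of $h$ and $\delta$. Differentials have degree
$(h,\delta)=(1,-2)$. Words are read from bottom to top, $\cl(w)$ is the braid
closure of a tangle $w$, and $P(L)=P(Kh(L))$.

Let $\one$ be the identity tangle and $e$ the cap-cup tangle. If both strands
of a crossing point up, or both point down, then
\begin{equation}\label{eq:crossing}
\cx{\sigma}=(d\,\one\to t\,e),\qquad
\cx{\sigma^{-1}}=(t^{-1}e\to d^{-1}\one).
\end{equation}
Otherwise the crossing has the opposite sign, and these complexes are
multiplied by the \emph{orientation factors} $(td)^{-1}$ and $td$,
respectively.

We say that $w$ has \emph{weight} $\omega$ if $\cx{w}$ is homotopy equivalent to
a bounded complex of circle-free diagrams in which $\one$ occurs with graded
multiplicity $\omega$. Weights multiply under stacking and add under mapping
cones, and mirroring inverts $t$ and $d$. A tangle with a \emph{turnback}, a
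crossingless arc joining two top or two bottom ends, has weight $0$.

Let $H^{\pm b}$ be a horizontal row of $b$ crossings $\sigma^{\pm1}$, and let $R$
be $\sigma^{-2}$ with $H^{-a}$ attached on its right. A subscript $i$ places a
two-strand tangle on strands $i$ and $i+1$. Before orientation factors, the
weights are
\begin{equation}\label{eq:weights}
\begin{array}{c|cccc}
\text{tangle}&\sigma^k&H^b&H^{-2}&R\\ \hline
\text{weight}&d^k&d\,[b]&(td)^{-1}(1+t)&d^{-2}t^{-a-1}p_a
\end{array}
\end{equation}
The first entry is immediate from \eqref{eq:crossing}. The next two come from
the standard complex of a twist region,
\[
\cx{H^b}\simeq(d\,\one\to td\,\one\to\dots\to t^{b-1}d\,\one\to t^be).
\]
For the last, substitute this complex for $H^a$ in the mirror of $R$. Each
$\one$ turns $\sigma^2$ into a Hopf link summand, of weight $d(1+t^2)$, and $e$
leaves $\sigma^2$ as it is. The total is $d^2((1+t^2)[a]+t^a)$, and mirroring
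gives the stated entry.

\subsection{The full twist on three strands}
Let $\Delta=\sigma_1\sigma_2\sigma_1$, so that $\Delta^2=J\sigma_1^2$ is the
full twist.

\begin{lem}\label{lem:twist}
Let $w$ be a tangle with three top and three bottom ends, let $\cl(w)$ be
oriented, and suppose that $w$ has weight $\omega=d^cp(t)$. Put
$\varepsilon=(td)^4$ if the three closing arcs are oriented alike, and
$\varepsilon=1$ otherwise.
\begin{enumerate}
\item If $Kh(\cl(w))$ vanishes in grading $\delta=c+2$, then
\[
P(\cl(\Delta^2w))=\varepsilon\bigl(P(\cl(w))+t^{-4}V\omega\bigr).
\]
\item If $Kh(\cl(w))$ vanishes in grading $\delta=c-2$, then
\[
P(\cl(\Delta^{-2}w))=\varepsilon^{-1}\bigl(P(\cl(w))+t^{-1}V\omega\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) is the mirror image of (1), so we prove (1). Let $E=e_1\oplus e_2$ and
$F=e_1e_2\oplus e_2e_1$. In homological degrees $0,\dots,5$, and with quantum
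shifts displayed, consider
\[
Q=\bigl(q^3\one\to q^4E\to q^5F\xrightarrow{\ \psi\ }
q^7F\to q^8E\to q^9\one\bigr),
\qquad \psi=\begin{pmatrix}D&S\\S&D\end{pmatrix}.
\]
Every component of an unlabeled arrow is a saddle. The map $D$ is a dot on the
cap plus a dot on the cup, and $S$ is the disk cobordism, which is the composite
of two saddles through either $e_1$ or $e_2$. The first three terms are the
simplified complex of $\Delta$ with upward orientation, familiar from the third
Reidemeister move \cite{BN1}. The last three are a shift of that of
$\Delta^{-1}$.

To see that $Q$ is a complex, let $s\colon e_1\to e_1e_2$ and
$s'\colon e_1\to e_2e_1$ be the saddles. By neck cutting, $Ss'$ equals $s$
preceded by a dot on the cap plus a dot on the through strand of $e_1$. Since
$s$ joins the through strand to the cup, $Ss'=Ds$. The remaining identities
follow by symmetry. Thus there is an exact triangle
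\begin{equation}\label{eq:Q}
Q\to\cx{\Delta}\to t^4d^4\cx{\Delta^{-1}}\to Q,
\end{equation}
whose last map has degree $(1,-2)$.

Next we show that $Qe_1$ is contractible. After delooping it consists of the
diagrams $e_1$ and $e_2e_1$ with the following quantum shifts.
\[
\begin{array}{c|cccccc}
h&0&1&2&3&4&5\\ \hline
e_1&3&3,\,5&5&7&7,\,9&9\\
e_2e_1&&4&4,\,6&6,\,8&8&
\end{array}
\]
Each shifted diagram occurs exactly twice, and the differential between its two
copies is the identity. This identity comes from splitting off a circle for the
shifts $3,4,7$, from merging a circle for $5,8,9$, and from the dot on the
circle for $6$. All other components have non-zero quantum degree as
cobordisms, so Gaussian elimination cancels the seven pairs. By symmetry $Qe_2$
is contractible too.

Let $G(w)$ be the reduced homology of the closure of $Q\cx{\Delta}\cx{w}$, based
on a closing arc. If the three strands are not oriented alike, four crossings of
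$\Delta^2$ are negative. So \eqref{eq:Q} gives an exact triangle
\begin{equation}\label{eq:G}
G(w)\to \varepsilon^{-1}t^4d^4\,Kh(\cl(\Delta^2w))
\to t^4d^4\,Kh(\cl(w))\xrightarrow{\ \partial\ }G(w).
\end{equation}
Every circle-free diagram other than $\one$ begins with $e_1$ or $e_2$, and so
has $G=0$. Filtering by the homological degree in $\cx{w}$ therefore gives a
spectral sequence from $\omega\cdot G(\one)$ to $G(w)$.

First take $w=\sigma_2^{-1}\sigma_1^{-1}$, for which $G(w)=d^{-2}G(\one)$. Here
$\cl(w)$ is the unknot, and $\cl(\Delta^2w)$ is the positive trefoil, with
$P=d^2(1+t^2+t^3)$. The middle map in \eqref{eq:G} vanishes for degree reasons.
Hence $P(G(w))=d^2(1+t^2+t^3)+t^5d^2$, and $P(G(\one))=d^4V$.

For $w$ as in the lemma, $\omega\cdot G(\one)$ lies in the single grading
$\delta=c+4$. The spectral sequence therefore collapses, and
$P(G(w))=d^4V\omega$. Since $\partial$ lowers $\delta$ by two, it can be
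non-zero only on the part of $Kh(\cl(w))$ with $\delta=c+2$. So $\partial=0$,
and (1) follows.
\end{proof}

\section{Counterexamples to Watson's conjecture}\label{sec:kappa}

Fix $K=K(a,b)$. In this section we exhibit a strong inversion on $K$ and prove
\eqref{eq:kappa} for it.

\subsection{The branching sets}
A \emph{band} is a thin strip whose two edges are strands of a link. Its
\emph{twisting} is counted in half turns, with right-handed turns positive.
Drawn flat in the page, a band of twisting $m$ is $\sigma^m$ if it is vertical
and $H^{-m}$ if it is horizontal. A band \emph{ends in a ring} around some
strands if its edges pass on opposite sides of those strands and join up, in a
plane perpendicular to them.

Suppose that the encircled strands are vertical and the band leaves to the
right. A quarter turn is needed to bring the band into the page. If this turn is
left-handed, the back of the ring is joined to the lower edge, and otherwise to
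the upper edge. This gives the following rule.
\begin{itemize}
\item[$(*)$] A ring followed by twisting $\mp\frac12$ is the braid
$\sigma^{\pm2}$ if it encircles one strand, and $J^{\pm1}$ if it encircles two.
\end{itemize}
Turned on its side, $\sigma^{2}$ becomes $H^{-2}$.

We now define links $L_k$; see Figure~\ref{fig:quotient}. In a plane $\Pi$ draw
two vertices $u$ and $v$ joined by three edges. Near $v$ place two parallel
strands perpendicular to $\Pi$. The two ends of one strand continue as the edges
of a band $A$, and those of the other as the edges of a band $B$. Twisting is
measured against the normal direction of $\Pi$.
\begin{itemize}
\item The band $A$ follows the first edge to $u$ with twisting $a+1$, and ends in
a ring around $B$.
\item The band $B$ follows the second edge to $u$ and the third edge back, with
total twisting $-b-\frac52$. It ends in a ring, lying in $\Pi$, around the two
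strands at $v$.
\end{itemize}
This is $L_0$. Replacing the two strands at $v$ by $\sigma^k$ gives $L_k$, and
replacing them by $e$ gives $L_\infty$. We call this place the \emph{twist
region}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85,
  over/.style={preaction={draw=white,line width=5pt},thick}]
\draw[thick] (2,1) -- (2,0) arc (180:270:0.5);
\draw[thick] (3,2.2) -- (3,3);
\draw[thick] (4,2.2) -- (4,3);
\draw[over,gray] (0,0.2) rectangle (5,2.7);
\draw[over] (3,1) -- (3,0);
\draw[thick] (3,0) arc (0:-90:0.5);
\draw[thick] (1,1) -- (1,0.2);
\draw[thick] (4,1) -- (4,0.2);
\fill (1,0.2) circle (2pt);
\fill (4,0.2) circle (2pt);
\draw[thick] (1,3) arc (180:0:1 and 0.8);
\draw[over] (1,2.2) -- (1,3);
\draw[over] (2,2.2) -- (2,3) arc (180:90:1 and 0.8);
\draw[thick] (3,3.8) arc (90:0:1 and 0.8);
\draw[fill=white] (0.7,1) rectangle (4.3,2.2);
\node at (2.5,1.6) {$\gamma$};
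\node at (-0.3,1.5) {$U$};
\begin{scope}[xshift=9.3cm]
\draw[thick] (0,0.2) circle (0.4);
\fill (-0.15,0.2) circle (2pt);
\fill (0.15,0.2) circle (2pt);
\draw[thick] (-0.15,0.2) to[out=180,in=180,looseness=1.6] (0,2.5)
  to[out=0,in=60] (0.2,0.55);
\draw[thick] (0.15,0.2) to[out=0,in=-90] (2,2.2)
  to[out=90,in=90] (0,2.8);
\draw[line width=2.5pt] (0,2.8) -- (0,2.2);
\node at (0,-0.5) {$v$};
\node at (0,1.95) {$u$};
\node[left] at (-1.2,1.4) {$B$};
\node[right] at (2,1.4) {$A$};
\end{scope}
\end{tikzpicture}
\caption{Left: the images of the axis (gray) and of $K$ (black) in the quotient.
Right: the cores of $A$ and $B$ in $\Pi$. The ring at $u$ is seen edge-on, and
the dots are the two strands of the twist region.}
\label{fig:quotient}
\end{figure}

\begin{prop}\label{prop:quotient}
The knot $K$ has a strong inversion for which the integral fillings of $T$ are
the links $L_k$, and $T(\infty)=L_\infty$.
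\end{prop}

\begin{proof}
Put $\ell=2a-b-1$ and $\gamma=\sigma_2^\ell\sigma_1\sigma_2X^a$. Since
$\sigma_1^{2\ell+1}J=\sigma_2\sigma_1\sigma_2^{2\ell+1}\sigma_1\sigma_2$, the
knot $K$ is the closure of $\sigma_2\,\gamma\,X\,\gamma^{\mathrm{rev}}$, where
$\gamma^{\mathrm{rev}}$ is $\gamma$ written backwards. This closure is invariant
under the half turn about an axis in the page through the centers of $\sigma_2$
and $X$. The axis meets $K$ twice, so the half turn is a strong inversion.

To form the quotient, keep the half of the closed braid containing $\gamma$ and
fold its two ends along the axis. The axis becomes a rectangle $U$ around
$\gamma$, and $K$ becomes an arc $\bar K$, as in Figure~\ref{fig:quotient}. At the
bottom, strands $1$ and $4$ end on $U$, while strands $2$ and $3$ join up around
it. At the top, $X$ is a doubled crossing, so two parallel strands pass over the
top side of $U$ from front to back. Hence $\bar K$ runs along the edges of a
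single band, which we call the \emph{tongue}. It starts on the bottom side of
$U$, rises, passes over the top side, descends, and ends in a ring around the
bottom side between the two ends of $\bar K$.

At the bottom the rising leg of the tongue is in front of the descending leg.
Going up, the legs revolve around each other by $\frac12+a+\frac12$ half turns,
which come from $\sigma_1\sigma_2$, from $X^a$, and from half of $X$. Each leg
stays parallel to the page as it revolves. The only twisting relative to the
page is $\ell+\frac12$ on the descending leg, from $\sigma_2^\ell$ and half of
the central $\sigma_2$.

Let $\Pi$ be the vertical plane perpendicular to the page that bisects $U$. We
make four moves.
\begin{enumerate}
\item Raise the top side of $U$ except where it passes under the tongue. It
becomes a band $A$ that hangs from above and ends in a ring around the tongue.
\item Rotate this ring and the top of the tongue about the vertical by $-(a+1)$
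half turns. This puts the cores of both legs in $\Pi$, gives $A$ twisting $a+1$,
and adds $-(a+1)$ to the twisting of each leg. The tongue now has twisting
\[
\ell+\tfrac12-2(a+1)=-b-\tfrac52 .
\]
\item Shrink the tongue from its tip. Its ring drags the bottom side of $U$ out
into a band $B$ with the same core and the same twisting. In the end $\bar K$ is
a short arc perpendicular to $\Pi$, and $B$ ends in a ring around it.
\item Swing the left and right sides of $U$ together in front, so that they
extend $A$ along $\Pi$ to the ends of $\bar K$.
\end{enumerate}
Now $U$ is $L_\infty$, and a neighborhood of $\bar K$ is the twist region. The
integral fillings replace this neighborhood by the braids $\sigma^k$.
\end{proof}

\begin{lem}\label{lem:diagrams}
We have $L_k=\cl(\Delta^{-2}w_k)$ for tangles $w_k$ that differ only in the twist
region and satisfy the following.
\begin{enumerate}
\item $\cl(w_k)=\cl(\Delta^2\sigma_1^{k-2}H_2^b)$ for all $k\in\Z$.
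\item $w_\infty$ is isotopic to a tangle with a turnback.
\item $w_0=\sigma_1^{-b}H_1^{-2}R_2$.
\end{enumerate}
\end{lem}

\begin{proof}
We project to $\Pi$. By $(*)$, the ring of $A$ with twisting $\frac12$ is
$J^{-1}=\Delta^{-2}\sigma_1^2$, where strands $1$ and $2$ are the edges of $B$.
Let $w_k$ be what remains of $L_k$ when a box containing $\Delta^{-2}$ is
removed. In $w_k$ the band $A$ has twisting $a+\frac12$, and $B$ has twisting
$-b-\frac12$.

(1) In $\cl(w_k)$ the end of $A$ encircles nothing, so $A$ retracts. What is
left is the closed $2$-braid $\sigma^k$, with $B$ running from a closing arc to a
ring around both strands. By $(*)$, the ring and the twisting $-\frac12-b$ give
$J$ and $H^b$. So the link is $\cl(J\sigma_1^kH_2^b)$, as claimed.

(2) For $k=\infty$ the ring of $B$ encircles nothing, so the end of $B$ retracts
to the box and forms a turnback there.

(3) For $k=0$ the two strands of the twist region close off the starts of $A$ and
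$B$. Each start is thus a ring around one strand, namely the ring of $B$. Move
all the twisting of $B$ to its start. By $(*)$, the start of $B$ with twisting
$-\frac12$ is $H_1^{-2}$, and the remaining twisting is $\sigma_1^{-b}$. Slide the
start of $A$ along the ring of $B$ onto strand $2$, just above this clasp. With
twisting $\frac12$ it is $\sigma_2^{-2}$, and the remaining twisting is $H^{-a}$.
Together these two form $R_2$.
\end{proof}

\subsection{The computation of $\varkappa$}
Orient $L_k$ so that the strands of the twist region are parallel. We will use
the homology of the two-strand torus links:
\begin{equation}\label{eq:torus}
d^{-m}P(T_{2,m})=
\begin{cases}
d^{-1}(1+t^2+t^3+\dots+t^m)&\text{if }m>0,\\
d^{-1}+d&\text{if }m=0,\\
d\,(1+t^{-2}+t^{-3}+\dots+t^{m})&\text{if }m<0.
\end{cases}
\end{equation}

\begin{prop}\label{prop:Kh}
For every integer $k$,
\[
P(L_k)=\eta\Bigl(P(T_{2,k-2})+d^{k-1}t^{-4}V[b]
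+d^{k-3}t^{b-a-3}V(1+t)p_a\Bigr).
\]
\end{prop}

\begin{proof}
The edges of a band are oppositely oriented. Hence the crossings of a horizontal
band need no orientation factors, while those of a vertical band do.

First take $w=\sigma_1^{k-2}H_2^b$. By \eqref{eq:weights} it has weight
$d^{k-1}[b]$. Its closure is $T_{2,k-2}$, whose homology lies in the gradings
$\delta=k-3$ and $k-1$. Strands $1$ and $2$ are parallel, and strand $3$ is
parallel to them exactly when $b$ is odd, so $\varepsilon=\eta$. By
Lemmas~\ref{lem:twist}(1) and~\ref{lem:diagrams}(1),
\begin{equation}\label{eq:first}
P(\cl(w_k))=\eta\bigl(P(T_{2,k-2})+d^{k-1}t^{-4}V[b]\bigr).
\end{equation}

In this diagram, the ring of $B$ crosses the two strands of the twist region in
the four crossings of $J$. These are positive for odd $b$ and negative for even
$b$. In $w_0$ the same linking appears as the two clasps $H_1^{-2}$ and
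$\sigma_2^{-2}$, whose orientation factors therefore multiply to $\eta$. The band
$\sigma_1^{-b}$ has orientation factor $(td)^b$. Furthermore, resolving the
crossings of the twist region one at a time builds $\cx{w_k}$ as an iterated cone
of $d^k\cx{w_0}$ and shifts of $\cx{w_\infty}$, and $w_\infty$ has weight $0$. So
by \eqref{eq:weights} the tangle $w_k$ has weight
\[
d^k\cdot\eta\,(td)^b\cdot d^{-b}\cdot(td)^{-1}(1+t)\cdot d^{-2}t^{-a-1}p_a
=\eta\,d^{k-3}t^{b-a-2}(1+t)p_a .
\]
Its $d$-degree $c$ is such that \eqref{eq:first} lies in the gradings $c$ and
$c+2$. Thus Lemma~\ref{lem:twist}(2) applies. This time $\varepsilon=1$, because
strands $1$ and $2$ are the edges of $B$. The formula follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:kappa}]
By Proposition~\ref{prop:Kh}, $Kh(L_k)$ lies on two adjacent diagonals. The
determinant of $L_k$ is the absolute difference of their dimensions, namely
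\[
\bigl|(k-2)-4b+8(2a+1)\bigr|=|r+k|.
\]
Hence $L_k=T(r+k)$. After we normalize by $d^{-r-k}$, only the torus link term in
Proposition~\ref{prop:Kh} depends on $k$, and the other two terms are
\eqref{eq:kappa}.

By \eqref{eq:torus}, in passing from $T(n)$ to $T(n-1)$ either the lower diagonal
loses one generator or the upper diagonal gains one. Since the third term of the
skein triangle is one-dimensional, every $f_n$ is surjective on the lower
diagonal and injective on the upper one. So the lower diagonal of $\varkappa$ is
that of $Kh(T(n))$ for $n\ll0$, and the upper diagonal is that of $Kh(T(n))$ for
$n\gg0$. In both cases \eqref{eq:torus} shows that the torus link contributes
nothing.
\end{proof}

\section{Uniqueness of the strong inversion}

In the notation of Baker and Kegel, $K$ is $K_{a,\,b-2a}$. Put $\alpha=2b+5$ and
$\beta=4a+4$. They show in \cite[Proposition~3.1(2),(4)]{BK} that $M=K(r)$ is
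the Seifert fibered space
\[
M\Bigl(-1;\ \frac12,\ \frac{2a+1}{\beta},\ \frac2\alpha\Bigr),
\]
and that it is an L-space when $b\leq2a$. So $K$ is an L-space knot, and only
uniqueness remains to be proved. The manifold $M$ is irreducible, contains no
incompressible torus, and has infinite fundamental group. The idea of using a
Seifert fibered surgery to restrict symmetries appears in work of Motegi
\cite{Mo}. Here it suffices to locate the core $K^*\subset M$ of the surgery.

\begin{lem}\label{lem:core}
There is a surjection from $\pi_1(M)$ onto a hyperbolic triangle group
$\Gamma^+$ that sends $K^*$ to an element of infinite order which is not a
proper power.
\end{lem}

\begin{proof}
Take a hyperbolic right triangle with angles $\pi/\alpha$ and $\pi/\beta$ at the
ends $o_1$ and $o_2$ of its hypotenuse. Let $y$ be the reflection in the
hypotenuse, and let $x$ and $z$ be the reflections in the other sides through
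$o_1$ and $o_2$. Put $\Gamma=\langle x,y,z\rangle$, and let $\Gamma^+$ be its
orientation-preserving subgroup. By Lemma~\ref{lem:diagrams}, the branching set
of $M$ is
\[
L_0=\cl\bigl((\sigma_1^{-b-2}H_1^{-2})\cdot(R_2\sigma_2^{-2})\cdot
(\sigma_2\sigma_1^{-2}\sigma_2^{-1})\bigr).
\]
Label the strands by $(x,y,yzy)$ at both ends of each factor. We check that this
extends to a solution of the Wirtinger relations.

In the third factor, $\sigma_2$ changes the labels to $(x,z,y)$, and
$\sigma_1^{-2}$ fixes these because $xz=zx$. In the first two factors we use
reflections in lines through $o_1$ and $o_2$, respectively, so the relations are
those of a Fox coloring by angles modulo $\pi$. Suppose that the lines at a
crossing of the clasp $H_1^{-2}$ meet at an angle $\varphi_1$. Then the two bottom
lines of the first factor differ by $2\varphi_1$, and the top pair is the bottom
pair rotated by $\pm\alpha\varphi_1$. For the second factor and the clasp in
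$R_2$, the corresponding angles are $(2a+1)\varphi_2$ and $\pm\beta\varphi_2$.
Since $2(b+2)\equiv-1\pmod\alpha$ and $(2a+1)^2\equiv1\pmod\beta$, the labeling
extends with
\[
\varphi_1=\pm\frac{(b+2)\pi}{\alpha},\qquad
\varphi_2=\pm\frac{(2a+1)\pi}{\beta}.
\]
Meridians go to reflections, so we obtain a surjection $\pi_1(M)\to\Gamma^+$.

The core $K^*$ covers the arc joining the two strands of the twist region. That
arc runs from one clasp to the other, parallel to the strand labeled $y$ between
them. Hence $K^*$ maps to $\rho_1\rho_2$, where $\rho_i$ is the reflection in a
line through $o_i$ making the angle $|\varphi_i|$ with the hypotenuse.

The length $\lambda$ of the hypotenuse satisfies
$\cosh\lambda=\cot(\pi/\alpha)\cot(\pi/\beta)>3$, and
$\pi/4<|\varphi_i|<\pi/2$. So $\sin|\varphi_i|\cosh(\lambda/2)>1$, which means
that both lines are ultraparallel to the perpendicular bisector of the
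hypotenuse. They lie on opposite sides of it, so $\rho_1\rho_2$ is a translation
along their common perpendicular. If $\rho_1\rho_2=\tau^p$ with $\tau\in\Gamma^+$
and $p\geq2$, then $\tau\rho_2\in\Gamma$ is the reflection in a line strictly
between the two. That line separates $o_1$ from $o_2$, and so enters the interior
of the triangle. This is impossible, as the triangle is a fundamental domain for
$\Gamma$.
\end{proof}

\begin{lem}\label{lem:hyperbolic}
The knot $K$ is hyperbolic.
\end{lem}

This is also part of \cite[Proposition~3.1]{BK}, where SnapPy is used. The
argument below adapts the proof by hand given there for $b=2a$.

\begin{proof}
If $K$ were a torus knot, then $K^*$ would be a Seifert fiber, and a power of it
would be central in $\pi_1(M)$. Since $\Gamma^+$ has trivial center, this
contradicts Lemma~\ref{lem:core}.

Suppose that $K$ is a satellite in a knotted solid torus $N$. Then $\partial N$
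compresses in $M$, and hence in the surgered manifold $N(r)$. By theorems of Gabai
\cite{Ga} and Scharlemann \cite{Sch}, either $N(r)$ has a lens space summand, or
$N(r)$ is a solid torus and $K$ is a closed braid in $N$. The first case is
excluded because $M$ is irreducible and is not a lens space. In the second, let
$m\geq2$ be the number of strands. Schubert's inequality \cite{Schu} says that
the bridge number of $K$ is at least $m$ times that of $N$. As $K$ is a closed
$4$-braid, $m=2$. But $r$ is even, so $H_1(N(r))\cong\Z\oplus\Z_{\gcd(r,m)}$ has
torsion, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
It remains to show that $K$ has only one strong inversion. By
Lemma~\ref{lem:hyperbolic}, the group $\sym(S^3,K)$ is finite and is realized by
isometries of the complement. If it contained two strong inversions, some power
$g$ of their product would have prime order $p$ and would preserve the
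orientations of $S^3$ and $K$. Such a $g$ acts on the cusp torus by a translation.
It therefore extends to a diffeomorphism of $M$ of order $p$ that preserves the
oriented core $K^*$ and acts trivially on $H_1(M)\cong\Z_r$.

Meeks and Scott \cite[Theorem~2.2]{MS} show that a finite group acting on an
orientable irreducible Seifert fibered space with infinite fundamental group
preserves a Seifert fibration, provided that it preserves the subgroup generated
by a regular fiber. Here that subgroup is the center, so we may assume that $g$
permutes the fibers. The three cone points of the base have distinct orders, so
$g$ fixes each of them. If $g$ reversed the fibers, it would act by $-1$ on
$H_1(M)$, which is generated by the exceptional fibers. This is impossible since
$r>2$. So $g$ preserves the orientation of the base sphere and fixes three of its
points. Being periodic, it acts on the base as the identity.

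If $g$ fixes a point of $K^*$, then it fixes pointwise both $K^*$ and the fiber
through that point. The fixed set is a $1$-manifold, so $K^*$ is a fiber.
Otherwise $g$ rotates $K^*$ freely, and the projection of $K^*$ to the base
orbifold runs $p$ times around a loop. Thus, in the orbifold fundamental group of
the base, $K^*$ has finite order or is a $p$th power. The surjection of
Lemma~\ref{lem:core} kills the center of $\pi_1(M)$ and so factors through this
group. Either case contradicts that lemma.
\end{proof}

\end{document}
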